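# A short proof of the Lapointe–Morse theorem on $k$-tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapointe and Morse constructed a weight-permuting involution on $k$-tableaux and deduced the $k$-Pieri rule and the $k$-conjugation formula for $k$-Schur functions. We prove these results directly from the definitions. Among the semistandard tableaux of a given core shape, the $k$-tableaux are those that use the fewest residues. This minimality reduces the involution to the rule $\mathsf a^u\bullet\mathsf b^v\mapsto\mathsf a^v\bullet\mathsf b^u$ on a periodic word.

## 1. The theorem and earlier proofs

Fix $k\ge1$ and put $n=k+1$. Diagrams are drawn in English notation. The cell $(i,j)$ has *content* $j-i$ and *residue* $j-i \bmod n$. A *core* is a partition with no hook of length $n$. A cell is *short* if its hook length is at most $k$.

For a core $\gamma$, let $\mathfrak p(\gamma)$ list the numbers of short cells in its rows, and let $\|\gamma\|$ be their total. The map $\mathfrak p$ is a bijection from cores to *$k$-bounded* partitions, those with parts at most $k$ (see §2). The *$k$-conjugate* of $\mu=\mathfrak p(\gamma)$ is $\mu^{\omega_k}=\mathfrak p(\gamma')$.

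For a semistandard tableau with entries in $\{1,\dots,N\}$, let $A_t$ be the set of residues of the cells containing $t$. The tableau is a *$k$-tableau* if its shape is a core $\gamma$ and
$$|A_1|+\dots+|A_N|=\|\gamma\|.$$
Its *weight* is $\alpha=(|A_1|,\dots,|A_N|)$. Let $K^{(k)}_{\mu\alpha}$ count the $k$-tableaux of shape $\mathfrak p^{-1}(\mu)$ and weight $\alpha$. On $k$-bounded partitions this matrix is unitriangular (see §5), so the equations
$$h_\lambda=\sum_\mu K^{(k)}_{\mu\lambda}\,s^{(k)}_\mu\qquad(\lambda_1\le k)\tag{1}$$
define a basis of $\mathbb Z[h_1,\dots,h_k]$. Its elements are the *$k$-Schur functions*.

**Theorem** (Lapointe–Morse [LM2]).

**(A)** *For $1\le a<N$ there is an explicit involution on the $k$-tableaux of a given shape that changes only entries $a$ and $a+1$ and exchanges $\alpha_a$ with $\alpha_{a+1}$. If all cells of the shape are short, it is the Bender–Knuth involution [BK]. In particular, $K^{(k)}_{\mu\alpha}$ does not depend on the order of the parts of $\alpha$.*

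**(B)** *For $k$-bounded $\nu$ and $\ell\le k$,*
$$h_\ell\,s^{(k)}_\nu=\sum_\mu s^{(k)}_\mu,$$
*summed over the $k$-bounded $\mu$ for which $\mu/\nu$ is a horizontal $\ell$-strip and $\mu^{\omega_k}/\nu^{\omega_k}$ is a vertical $\ell$-strip.*

**(C)** *The involution $\omega:h_\ell\mapsto e_\ell$ satisfies $\omega s^{(k)}_\mu=s^{(k)}_{\mu^{\omega_k}}$. The product $e_\ell s_\nu^{(k)}$ is given by the rule in (B) with "horizontal" and "vertical" exchanged.*

### Earlier proofs

The proof in [LM2] sorts entries into married, divorced and single ones, and analyses the rows that share a residue. It then groups rows into equivalence classes and relabels each class in three stages. Part (C) requires a second, sign-reversing involution.

Lam [L1, Proposition 8 of the arXiv version] proved the symmetry more generally, for factorizations of any affine permutation into cyclically decreasing elements. His bijection uses inner, outer and critical intervals, a deletion algorithm, and a two-case computation with braid relations. The symmetry also follows from the commutativity of Peterson's subalgebra of the affine nilHecke ring [L2]. Morse and Schilling [MS] constructed weight-changing crystal operators on classes of affine factorizations, including those with two factors.

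To reach the theorem, all these routes also need the translation between $k$-tableaux, chains of cores and chains of $k$-bounded partitions. That translation is a main result of a separate paper [LM1]; see also [LLMS].

### What is new

The statements are known, and the contribution is the proof. We use $k$-tableaux as *minimizers* among all semistandard tableaux (Lemma 2). After a relabelling, it is then enough to check that the result is semistandard and uses no more residues. This gives (A) from a single move and its mirror image (Lemma 3), with no comparison of rows, reduced words or braid relations.

We also give short proofs of the translation (Lemmas 2 and 4), so no result on $k$-tableaux, $k$-Schur functions or affine permutations is assumed. We use only textbook facts about partitions and symmetric functions [Mac, Chapter I].

Several ingredients are borrowed. The abacus and the action on cores in §2 are standard [JK, LM1], and the coordinates there are essentially those of [BB]. Cyclically ordered products and weak strips come from [L1, LLMS]. An analogue of the inequality in Lemma 2, for affine set-valued tableaux, appears in [Mo]. The operators in §§5–6 follow the method of Fomin and Stanley [FS], as adapted in [L1].

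## 2. Cores

The *beads* of a partition $\lambda$ are the integers $\lambda_i-i+1$, for $i\ge1$. The other integers are its *gaps*; they are the numbers $j-\lambda'_j$, for $j\ge1$ [Mac, I.1]. The cell $(i,j)$ lies in $\lambda$ exactly when the $i$th bead exceeds the $j$th gap, and the difference is then its hook length. Adding a cell of content $z$ moves a bead from $z$ to $z+1$.

Thus a partition is a core exactly when $z-n$ is a bead whenever $z$ is. A core $\gamma$ is therefore determined by its *first gaps* $x_1<\dots<x_n$, the smallest gaps in the $n$ residue classes. The empty core has $x_j=j$. Put
$$P_j=\sum_{l>j}\Big\lfloor\frac{x_l-x_j}{n}\Big\rfloor,\qquad Q_j=\sum_{l<j}\Big\lfloor\frac{x_j-x_l}{n}\Big\rfloor .$$

The short cells in the row of a bead $z$ correspond to the gaps between $z-n$ and $z$. There is one such gap for each $j$ with $x_j<z$. So $\mathfrak p(\gamma)$ is a $k$-bounded partition, and its $j$th column counts the beads larger than $x_j$. There are $P_j$ of these. Conjugation applies $z\mapsto1-z$ and exchanges beads with gaps. Hence:

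> $P_j$ is the length of column $j$ of $\mathfrak p(\gamma)$, and $Q_j$ is the length of column $n+1-j$ of $\mathfrak p(\gamma')$.

Deleting the first row of a core $\gamma$ leaves a core and deletes the first part of $\mathfrak p(\gamma)$. Conversely, giving a core $\delta$ a new first row means, up to a shift, adding a new largest bead. The result is a core exactly when this bead is some $x_j$ with $P_j=0$, that is, with $j>\mathfrak p(\delta)_1$. The new row then has $j-1$ short cells. So each first part from $\mathfrak p(\delta)_1$ to $k$ arises exactly once, and $\mathfrak p$ is a bijection by induction.

For a residue $i$, let $\rho_i$ be the permutation of $\mathbb Z$ that exchanges $z$ and $z+1$ for all $z\equiv i$. Acting on beads, it adds all addable cells of residue $i$ and removes all removable ones. It commutes with translation by $n$, so it takes cores to cores.

**Lemma 1.** *Let $\gamma$ be a core, with $x_j\equiv i$ and $x_l\equiv i+1$. Then $\gamma$ has an addable cell of residue $i$ if and only if $l<j$. In that case it has no removable cell of residue $i$, and $\rho_i$ preserves the order of the first gaps. Moreover, $\rho_i$ raises $P_l$ and $Q_j$ by one and fixes the other $P$'s and $Q$'s.*

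*Proof.* A cell of content $z\equiv i$ is addable when $x_l-1\le z<x_j$, and removable when $x_j\le z<x_l-1$. This gives the first two claims.

If $l<j$, then $\rho_i$ raises $x_j$ by one and lowers $x_l$ by one. Neither meets another first gap, since those have other residues. The difference $x_j-x_l\equiv-1$ grows by two and passes one multiple of $n$. Every other difference changes by at most one and is a multiple of $n$ neither before nor after, so its floor is unchanged. ∎

Since $\rho_i$ is an involution, it does one of three things to a core: it only adds cells and raises $\|\gamma\|$ by one, it only removes cells and lowers $\|\gamma\|$ by one, or it does nothing. Every core is therefore reached from $\varnothing$ by raising steps, and Lemma 1 gives
$$x_j=j+Q_j-P_j.\tag{2}$$
In particular, $\sum_j x_j$ is the same for all cores.

## 3. Minimality

Let $A$ be a proper subset of $\mathbb Z/n$. Choose $z\notin A$ and list the elements of $A$ in the order $z+1,\dots,z+k$. Let $\rho_A$ apply the maps $\rho_i$, $i\in A$, in this order. Thus $\rho_i$ acts before $\rho_{i+1}$ when both occur. The other pairs commute, so the choice of $z$ does not matter.

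For a core $\delta$ we have $\|\rho_A\delta\|\le\|\delta\|+|A|$. If equality holds and $\gamma=\rho_A\delta$, we write $\delta\xrightarrow{A}\gamma$ and call this a *weak strip* of size $|A|$. Every step then adds cells, so the residue set of $\gamma/\delta$ is exactly $A$. Also $\gamma/\delta$ is a horizontal strip: a new cell directly above a new cell of residue $i$ would have residue $i+1$, and would be added too late.

Consequently every chain of weak strips starting at $\varnothing$ defines a $k$-tableau. The next lemma includes the converse.

**Lemma 2.** *Let $T$ be any semistandard tableau with entries at most $N$ whose shape contains a core $\gamma$. Then $\sum_t|A_t|\ge\|\gamma\|$. If equality holds, then every $A_t$ is proper, and the shapes $\gamma^t$ formed by the entries at most $t$ satisfy*
$$\varnothing=\gamma^0\xrightarrow{A_1}\gamma^1\xrightarrow{A_2}\cdots\xrightarrow{A_N}\gamma^N=\gamma .$$

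*Proof.* We use induction on $N$, the case $N=0$ being trivial. Let $R\subseteq A_N$ be the set of residues of the $N$'s lying in $\gamma$. Each of them is at the bottom of a column of $\gamma$. Its content $j-\gamma'_j$ is thus a gap smaller than the bead $\gamma_1$, and so is not congruent to $\gamma_1$. Hence $R$ is proper.

Starting from $\gamma$, go through the residues $i\in R$ in reverse order, each time removing all removable cells of residue $i$. This leaves a core $\delta$ with $\|\delta\|\ge\|\gamma\|-|R|$. Every $N$ in $\gamma$ gets removed. Indeed, an $N$ of residue $i$ has no cell below it, and its right neighbour in $\gamma$, if any, is an $N$ of residue $i+1$, removed earlier. So induction applies to $\delta$ and the entries smaller than $N$, giving
$$\sum_{t<N}|A_t|+|A_N|\ \ge\ \|\delta\|+|R|\ \ge\ \|\gamma\|.$$

If equality holds, then $R=A_N$ and $\delta\xrightarrow{R}\gamma$, and induction gives the chain up to $\gamma^{N-1}=\delta$. Going back up from $\delta$ to $\gamma$ adds every $N$ of $T$. Indeed, for an $N$ of residue $i$, any cell above it lies in $\delta$, and its left neighbour, if any, lies in $\delta$ or is an $N$ of residue $i-1$, added earlier. Hence $\gamma^N=\gamma$. ∎

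We record two consequences.

- **Minimality.** No semistandard tableau has a smaller value of $\sum_t|A_t|$ than a $k$-tableau of the same shape.
- **Rigidity.** A $k$-tableau is determined by its sets $A_1,\dots,A_N$.

## 4. The involution: proof of (A)

Let $T$ be a $k$-tableau. Put $b=a+1$, $A=A_a$ and $B=A_b$. At each integer $z$ write a letter or leave a blank, as follows.

| | $z-1\notin B$ | $z-1\in B$ |
|---|:---:|:---:|
| $z\in A$ | $\mathsf a$ | blank |
| $z\notin A$ | $\bullet$ | $\mathsf b$ |

This $n$-periodic *word* of $T$ determines $A$ and $B$. Two letters are *consecutive* if only blanks separate them. Changes to the word are always made in every period at once.

**Lemma 3.** *Consecutive letters never read $\mathsf{ab}$. Replacing consecutive letters $\mathsf a\,\bullet$ by $\bullet\,\mathsf b$, or conversely, gives the word of a $k$-tableau that differs from $T$ only in entries $a$ and $b$.*

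*Proof.* Let $p<q$ be the positions of consecutive letters. The blanks between them say that
$$p+1,\dots,q-1\in A\qquad\text{and}\qquad p,\dots,q-2\in B.$$

Suppose the letters are $\mathsf{ab}$ or $\mathsf a\,\bullet$. Then $p\in A$, $p-1\notin B$ and $q\notin A$. Make the following move:

> Change every $a$ of residue $p$, and all $a$'s to its right in its row, into $b$.

The cell below an $a$ of residue $p$ has residue $p-1$, so it is absent or holds an entry larger than $b$. The same then holds for the cells to its right. Hence the result is semistandard.

The set $A$ has lost $p$. Since $q\notin A$, the changed cells have residues among $p,\dots,q-1$, so the only residue that $B$ can gain is $q-1$. By minimality, $B$ does gain $q-1$, and $A$ loses only $p$. Thus the letters were $\mathsf a\,\bullet$, they are now $\bullet\,\mathsf b$, and the result is a $k$-tableau.

If the letters are $\bullet\,\mathsf b$, change every $b$ of residue $q-1$, and all $b$'s to its left in its row, into $a$. The result is semistandard because $q\notin A$. The set $B$ loses $q-1$, and since $p-1\notin B$, the set $A$ can gain only $p$. By minimality, we get a $k$-tableau with the letters $\mathsf a\,\bullet$ and no other change to the word. ∎

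The word contains a $\bullet$. Otherwise, since $A$ and $B$ are proper, it would contain both $\mathsf b$ and $\mathsf a$, and by periodicity it would contain $\mathsf{ab}$. Between two successive $\bullet$'s, all $\mathsf b$'s precede all $\mathsf a$'s. So, ignoring blanks, the word splits uniquely into *blocks* $\mathsf a^u\bullet\mathsf b^v$ with $u,v\ge0$.

Lemma 3 lets us slide each $\bullet$ anywhere within its block. Define $\sigma_a(T)$ by making the replacement
$$\boxed{\ \mathsf a^u\bullet\mathsf b^v\ \longmapsto\ \mathsf a^v\bullet\mathsf b^u\ }$$
in every block. By rigidity, the result does not depend on the order of the slides. The new blocks occupy the same positions as the old ones, so $\sigma_a^2(T)=T$, again by rigidity.

The sum $|A|+|B|$ is unchanged. The difference $|A|-|B|$ is the number of $\mathsf a$'s minus the number of $\mathsf b$'s in a period, so it changes sign. Hence $\sigma_a$ exchanges $|A|$ and $|B|$.

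Finally, suppose all cells of the shape $\gamma$ are short, and let $\beta$ be the shape of the entries at most $a$. An $a$ or $b$ in column $j$ is recorded in the word at the gap $j-\beta'_j$. The gaps and beads of $\beta$ belonging to the columns and rows of $\gamma$ all lie in $[1-\gamma'_1,\gamma_1]$. This interval has at most $n$ integers, so they are distinct modulo $n$. A column containing both $a$ and $b$ therefore gives a blank. The remaining entries $a^ub^v$ of row $i$ give the block $\mathsf a^u\bullet\mathsf b^v$, with its $\bullet$ at the $i$th bead of $\beta$. So $\sigma_a$ replaces these entries by $a^vb^u$, which is the Bender–Knuth involution. This proves (A). ∎

**Example** (from [LM2]). Take $k=4$ and $a=4$:
$$\begin{matrix}1&1&3&3&3&3&5&5&5\\2&3&5&5&5\\3&4\\4&5\\5\end{matrix}
\quad\longmapsto\quad
\begin{matrix}1&1&3&3&3&3&\mathbf 4&\mathbf 4&5\\2&3&\mathbf 4&\mathbf 4&5\\3&4\\4&5\\5\end{matrix}$$
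Here $A=\{2,4\}$ and $B=\{1,2,3\}$. Positions $2$ and $4$ are blank, and positions $0,1,3$ read $(\bullet)(\bullet\,\mathsf b)$. One slide turns this into $(\bullet)(\mathsf a\,\bullet)$.

## 5. The Pieri rule: proof of (B)

**Lemma 4.** *Let $\nu=\mathfrak p(\delta)$, $\mu=\mathfrak p(\gamma)$ and $\ell\le k$. There is a weak strip of size $\ell$ from $\delta$ to $\gamma$ if and only if $\mu/\nu$ is a horizontal $\ell$-strip and $\mu^{\omega_k}/\nu^{\omega_k}$ is a vertical $\ell$-strip.*

*Proof.* Follow the integer $z+1$ through the steps of $\rho_A$. If $z\in A$, it moves left once and never moves again. Otherwise it moves right for as long as its residue lies in $A$. Thus
$$\rho_A(z+1)=\begin{cases}z&\text{if }z\in A,\\ \min\{y>z: y\notin A\}&\text{if }z\notin A.\end{cases}\tag{3}$$

Suppose $\delta\xrightarrow{A}\gamma$ with $|A|=\ell$. By Lemma 1, $\nu\subseteq\mu$ and $\nu^{\omega_k}\subseteq\mu^{\omega_k}$, with $\ell$ new cells in each case. The column length $P_j$ grows only when $x_j$ moves left, which happens at most once. So $\mu/\nu$ is a horizontal strip. Each column of $\delta$ gains at most one cell, and old hooks do not shrink, so each column gains at most one short cell. So $\mu^{\omega_k}/\nu^{\omega_k}$ is a vertical strip.

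Conversely, assume the two strip conditions, and let $x_j$ and $y_j$ be the first gaps of $\delta$ and $\gamma$. By (2), $y_j\ge x_j-1$, with equality for at most $\ell$ indices. Define a permutation $w$ of $\mathbb Z$ by $w(x_j+tn)=y_j+tn$ for $t\in\mathbb Z$. It takes the beads of $\delta$ to those of $\gamma$.

The fixed points of $z\mapsto w(z+1)$ form a set $A$ of at most $\ell$ residue classes. This map permutes the other integers and moves each of them to the right. By (3), $w\ge\rho_A$ pointwise. Both maps have total displacement zero over a period, since $\sum y_j=\sum x_j$. Hence $w=\rho_A$ and $\gamma=\rho_A\delta$. Finally,
$$\ell=\|\gamma\|-\|\delta\|\le|A|\le\ell,$$
so this is a weak strip of size $\ell$. ∎

**Unitriangularity.** By Lemmas 2 and 4, applying $\mathfrak p$ to the chain of a $k$-tableau gives a chain of horizontal strips. So $K^{(k)}_{\mu\lambda}$ is at most the ordinary Kostka number $K_{\mu\lambda}$, which vanishes unless $\mu\trianglerighteq\lambda$ and equals $1$ if $\mu=\lambda$.

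Deleting the first row of $\mathfrak p^{-1}(\mu)$ deletes the first part of $\mu$, and at most one short cell from each column. By Lemma 4, this undoes a weak strip of size $\mu_1$. Repeating gives a $k$-tableau whose weight is $\mu$ reversed. By (A), $K^{(k)}_{\mu\mu}=1$. So (1) does define a basis.

**Proof of (B).** Write $[\gamma]=s^{(k)}_{\mathfrak p(\gamma)}$, so that $[\varnothing]=1$. Define linear operators $U_i$ by $U_i[\gamma]=[\rho_i\gamma]$ if $\rho_i$ adds cells to $\gamma$, and $U_i[\gamma]=0$ otherwise. For proper $A$, let $U_A$ be the product of the $U_i$, $i\in A$, in the order used for $\rho_A$. Put
$$H_\ell=\sum_{|A|=\ell}U_A\qquad(0\le\ell\le k).$$
This operator adds a weak strip of size $\ell$ in all possible ways. By Lemma 2, part (A) and equation (1),
$$H_{\alpha_N}\cdots H_{\alpha_1}(1)=\sum_\mu K^{(k)}_{\mu\alpha}s^{(k)}_\mu=h_{\alpha_N}\cdots h_{\alpha_1}$$
for every sequence $\alpha$ with parts at most $k$. Hence $H_\ell(h_\lambda)=h_\ell h_\lambda$ for all $k$-bounded $\lambda$, so $H_\ell$ is multiplication by $h_\ell$. By Lemma 4, this is (B). ∎

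## 6. Conjugation: proof of (C)

Let $\Omega$ be the linear map $[\gamma]\mapsto[\gamma']$. Conjugation negates residues, so $\Omega U_i\Omega=U_{-i}$. Therefore
$$E_\ell:=\Omega H_\ell\Omega=\sum_{|B|=\ell}\overline U_B,$$
where $\overline U_B$ is the product $U_B$ taken in reverse order.

Take commuting variables $t_i$ for $i\in\mathbb Z/n$, and write $t^A=\prod_{i\in A}t_i$. With sums over proper subsets, put
$$F=\Big(\sum_A t^AU_A\Big)\Big(\sum_B(-1)^{|B|}t^B\,\overline U_B\Big).$$
Setting any one variable $t_z$ to zero turns $F$ into
$$(1+t_{z+k}U_{z+k})\cdots(1+t_{z+1}U_{z+1})\,(1-t_{z+1}U_{z+1})\cdots(1-t_{z+k}U_{z+k}).$$
This equals $1$, because $U_i^2=0$. A monomial of degree $\ell$, with $1\le\ell\le k$, omits some variable, so its coefficient in $F$ is zero. Adding these coefficients gives
$$\sum_{m=0}^\ell(-1)^mH_{\ell-m}E_m=0\qquad(1\le\ell\le k).$$

The same recurrence determines the $e_\ell$ from the $h_\ell$. So $E_\ell$ is multiplication by $e_\ell$. From $\Omega H_\ell=E_\ell\Omega$ and $\Omega(1)=1$ we get $\Omega h_\lambda=e_\lambda$. Thus $\Omega=\omega$, which is the conjugation formula. Applying $\omega$ to (B) gives the rule for $e_\ell$. ∎

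## 7. Further consequences

The theorem is now proved. We add the further results of [LM2], which follow quickly.

**Skew shapes.** A skew $k$-tableau is a semistandard filling of $\gamma/\delta$, for cores $\delta\subseteq\gamma$, with $\sum_t|A_t|=\|\gamma\|-\|\delta\|$. It becomes a $k$-tableau when $\delta$ is filled with a fixed $k$-tableau on smaller letters. So $\sigma_a$ acts on skew $k$-tableaux. By Lemma 2 and (B), those of $k$-bounded weight $\lambda$ are counted by the coefficient of $[\gamma]$ in $h_\lambda[\delta]$.

**If all cells of $\lambda$ are short, then $s^{(k)}_\lambda=s_\lambda$.** We argue as in [LM2]. By unitriangularity, $s^{(k)}_\lambda-s_\lambda$ involves only Schur functions $s_\mu$ with $\mu\triangleright\lambda$. Here $\lambda^{\omega_k}=\lambda'$. Applying $\omega$ to the same statement for $\lambda'$ shows that the difference involves only $\mu\triangleleft\lambda$. So it is zero.

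**If $R=(d^{\,n-d})$ with $1\le d\le k$, then $s_R\,s^{(k)}_\mu=s^{(k)}_{\mu\cup R}$.** Any $n$ pairwise incongruent integers are, after a common shift, the first gaps of a core. By (2), no shift is needed if their sum is $1+\dots+n$.

Given the core of $\mu$, add $d-n$ to $x_1,\dots,x_d$ and add $d$ to the other first gaps. This preserves their order and their sum, and shifts every residue by $d$. It raises $P_1,\dots,P_d$ by $n-d$ and fixes the other $P_j$, so it produces the core of $\mu\cup R$.

By Lemma 1, the linear map $\Theta:s^{(k)}_\mu\mapsto s^{(k)}_{\mu\cup R}$ therefore satisfies $\Theta U_i=U_{i+d}\Theta$. So $\Theta$ commutes with every $H_\ell$, and it is multiplication by $\Theta(1)=s^{(k)}_R=s_R$.

## References

- **[BB]** A. Björner and F. Brenti, *Affine permutations of type A*, Electron. J. Combin. 3(2) (1996), R18.
- **[BK]** E. A. Bender and D. E. Knuth, *Enumeration of plane partitions*, J. Combin. Theory Ser. A 13 (1972), 40–54.
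- **[FS]** S. Fomin and R. P. Stanley, *Schubert polynomials and the nilCoxeter algebra*, Adv. Math. 103 (1994), 196–207.
- **[JK]** G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
- **[L1]** T. Lam, *Affine Stanley symmetric functions*, Amer. J. Math. 128 (2006), 1553–1586; arXiv:math/0501335.
- **[L2]** T. Lam, *Stanley symmetric functions and Peterson algebras*, arXiv:1007.2871.
- **[LLMS]** T. Lam, L. Lapointe, J. Morse and M. Shimozono, *Affine insertion and Pieri rules for the affine Grassmannian*, Mem. Amer. Math. Soc. 208 (2010); arXiv:math/0609110.
- **[LM1]** L. Lapointe and J. Morse, *Tableaux on $k+1$-cores, reduced words for affine permutations, and $k$-Schur expansions*, J. Combin. Theory Ser. A 112 (2005), 44–81; arXiv:math/0402320.
- **[LM2]** L. Lapointe and J. Morse, *A $k$-tableau characterization of $k$-Schur functions*, Adv. Math. 213 (2007), 183–204; arXiv:math/0505519.
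- **[Mac]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- **[Mo]** J. Morse, *Combinatorics of the $K$-theory of affine Grassmannians*, arXiv:0907.0044.
- **[MS]** J. Morse and A. Schilling, *Crystal approach to affine Schubert calculus*, arXiv:1408.0320.
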